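# An elementary lower bound for the alternating state complexity of the prime numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow proved that the binary language of prime numbers does not have sublinear alternating state complexity, using a theorem of Maier and Pomerance. Schlage-Puchta later obtained an exponential lower bound from the prime number theorem and a large sieve estimate of Elsholtz. We give a short proof of an explicit exponential lower bound that uses none of these results. Its only arithmetic tools are the Chinese remainder theorem and a weak form of Chebyshev's inequality, whose proof is included.

**Keywords:** State Complexity, Alternating Automata, Prime Numbers

## 1. Introduction

Karp [8] proposed measuring an infinite automaton by the number of states it can reach within $n$ letters. We consider this measure for alternating automata that test primality, reading the least significant bit first. The main theorem of Fijalkow [5, Theorem 8] says that such an automaton cannot make do with $o(n)$ states. Our aim is to prove this from first principles.

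Cut the integers into consecutive blocks of length $2^n$, and record the positions of the primes in each block. An automaton that reaches few states within $n$ letters allows only a few different patterns. We show that there must be many, because a pattern containing many primes can recur only rarely.

**An example.** Take blocks of length $16$. The block starting at $96$ contains the primes $97,101,103,107,109$, so its pattern is $\{1,5,7,11,13\}$. This set meets two residue classes modulo $3$, four modulo $5$ and five modulo $7$. If the block starting at $16k$, with $k\ge1$, has the same pattern, then each of these classes rules out a residue for $k$. Only $1\cdot1\cdot2=2$ of the $105$ residues modulo $3\cdot5\cdot7$ remain. The proof below is this computation with a longer list of moduli.

**Contributions of the paper.** We prove that an alternating automaton for the primes reaches at least
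$$\frac{2^{n/2}}{24n^2}-n-1$$
states within $n$ letters, for every $n\ge1$. This implies Fijalkow's theorem. It also gives unconditionally the conclusion that [5, Theorem 10] draws from Dickson's conjecture. That conclusion was first proved by Schlage-Puchta [10], and our contribution is the simpler proof.

Section 2 fixes notation and Section 3 compares the argument with earlier ones. Sections 4 and 5 contain the whole proof.

## 2. Definitions

An *alternating automaton* [1] over $\{0,1\}$ has a possibly infinite set of states $Q$, an initial state, and a set of accepting states. For each state $q$ and letter $b$ it has a finite positive boolean formula $\delta(q,b)$ over $Q$.

Two players, Eve and Adam, play on a word, with one round per letter. From state $q$ on letter $b$ they descend through $\delta(q,b)$ until they arrive at the next state. Eve resolves the disjunctions and Adam the conjunctions. Eve wins if the last state is accepting. Let $L(q)$ be the set of words on which she has a winning strategy from $q$. The automaton *recognises* $L(q_0)$, where $q_0$ is the initial state.

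Let $Q_n$ be the set of states reachable from $q_0$ in at most $n$ rounds. A language belongs to $\mathrm{Alt}(f)$ if some automaton recognising it satisfies $|Q_n|\le Cf(n)$ for a constant $C$ and all $n$. Its alternating state complexity is *sublinear* if one can take $f=o(n)$, and *subexponential* if one can take $f=2^{o(n)}$.

For a binary word $w=w(0)w(1)\cdots$, put $\mathrm{bin}(w)=\sum_i w(i)2^i$, and let
$$\mathrm{Primes}=\{w\in\{0,1\}^* \mid \mathrm{bin}(w)\text{ is prime}\}.$$

Throughout, $n\ge 1$ and $N=2^n$. The *pattern* of block $k\ge0$ is
$$S_k=\{a\in\{0,\dots,N-1\}\mid kN+a\text{ is prime}\}.$$
We write $\pi(x)$ for the number of primes up to $x$. Logarithms are in base $2$.

## 3. Related Works

Hartmanis and Shank [7] proved an exponential lower bound for deterministic automata recognising the primes. For alternating automata we know of two earlier proofs.

Fijalkow [5] shows that $\{a\}$ is a pattern for every odd $a<N$, which gives a linear bound. He needs an isolated prime in each odd class modulo $N$, and obtains it from Maier and Pomerance [9]. Such primes can also be constructed in the manner of Sierpiński [11], but that route still rests on Dirichlet's theorem on arithmetic progressions. Our proof never has to find a prime in a prescribed class.

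Schlage-Puchta [10] proves the bound $\Omega(2^{n/2}(\log n)/n)$, which exceeds ours by a factor of order $n\log n$. He uses the prime number theorem to show that many blocks are rich in primes. He then limits the repetitions of a rich pattern with Elsholtz's theorem on long prime tuples [3], which is based on the large sieve.

We keep Schlage-Puchta's division into rich and poor blocks. The simplification is to let the block index run through exactly one period of a product of small primes. The congruence conditions are then exactly independent, so the Chinese remainder theorem replaces the large sieve and there is no error term.

The other ingredients are also known. Lemma 1 is the case we need of Fijalkow's query table bound, proved directly without lattices of languages. Lemma 2 is Chebyshev's bound with its textbook proof (compare Erdős [4]). In Lemma 3, counting congruent pairs is the idea behind Gallagher's larger sieve [6]. Turning the classes met by one set into forbidden classes for another is familiar from the inverse Goldbach problem [2].

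## 4. A Lower Bound Technique

Automata enter the proof only through the following lemma.

**Lemma 1.** *If an alternating automaton recognises $\mathrm{Primes}$, then there are at most $2^{|Q_n|}$ different patterns $S_k$ with $k\ge1$.*

*Proof.* Let $w$ be the binary expansion of $k$, and put $X=\{q\in Q_n\mid w\in L(q)\}$. Given $0\le a<N$, let $u$ be the word of length $n$ with $\mathrm{bin}(u)=a$, so that $\mathrm{bin}(uw)=kN+a$.

The first $n$ rounds of the game on $uw$ are played on $u$. They end in a state of $Q_n$, from which Eve can win exactly when that state is in $X$. Hence $a\in S_k$ if and only if Eve can force the play on $u$ to end in $X$. So the subset $X$ of $Q_n$ determines $S_k$. ∎

## 5. The Alternating State Complexity of Prime Numbers

**Theorem.** *Every alternating automaton recognising $\mathrm{Primes}$ satisfies, for all $n\ge1$,*
$$|Q_n|\ \ge\ \frac{2^{n/2}}{24n^2}-n-1 .$$
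*In particular, the alternating state complexity of $\mathrm{Primes}$ is neither sublinear nor subexponential.*

We need two lemmas. The first says that there are many primes.

**Lemma 2.** *For every even integer $x\ge2$ we have $\pi(x)\ge x/(2\log x)$.*

*Proof.* Write $x=2t$. The exponent of a prime $p$ in $\binom{2t}{t}$ is $\sum_{j\ge1}\big(\lfloor 2t/p^j\rfloor-2\lfloor t/p^j\rfloor\big)$. Each term is $0$ or $1$, and is $0$ when $p^j>x$. So every prime power dividing $\binom{2t}{t}$ is at most $x$, and
$$2^{t}\le\prod_{i=1}^t\frac{t+i}{i}=\binom{2t}{t}\le x^{\pi(x)}.$$
Taking logarithms gives the claim. ∎

The second says that a large pattern is rare.

**Lemma 3.** *Let $m\ge1$ be an integer and $y<N$. Let $P$ be a set of $mn$ odd primes, each at most $y$, and let $M$ be their product. If $S\subseteq\{0,\dots,N-1\}$ has at least $m$ elements, then*
$$\big|\{1\le k<M\mid S_k=S\}\big|\ \le\ M\exp\!\Big(-\frac{m^2n}{2y}\Big).$$

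*Proof.* Fix $m$ elements of $S$. For $p\in P$, let $\nu_p$ be the number of classes modulo $p$ that they meet, and let $c_p$ be the number of pairs $a<b$ among them with $p\mid b-a$. Each of these elements is either the least in its class or the larger member of such a pair, so $\nu_p\ge m-c_p$. A positive integer below $2^n$ has fewer than $n$ prime factors, so $\sum_{p\in P} c_p\le n\binom m2$. Therefore
$$\sum_{p\in P}\nu_p\ \ge\ m^2n-n\binom m2\ \ge\ \frac{m^2n}{2}.$$

Suppose that $k\ge1$ and $S_k=S$. For $a\in S$ and $p\in P$, the number $kN+a$ is a prime larger than $p$, so $kN\not\equiv-a\pmod p$. Since $N$ is invertible modulo $p$, this excludes at least $\nu_p$ residues for $k$ modulo $p$. By the Chinese remainder theorem, the number of such $k<M$ is at most
$$\prod_{p\in P}(p-\nu_p)=M\prod_{p\in P}\Big(1-\frac{\nu_p}{p}\Big)\le M\exp\Big(-\frac1y\sum_{p\in P}\nu_p\Big)\le M\exp\Big(-\frac{m^2n}{2y}\Big).\qquad∎$$

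*Proof of the Theorem.* Put
$$m=\Big\lfloor\frac{2^{n/2}}{3n}\Big\rfloor,\qquad y=4mn^2 .$$
If $m=0$ the claimed bound is negative, so assume $m\ge1$. We have $2my=8m^2n^2\le N$, and in particular $y<N$.

Lemma 2 gives $\pi(y)\ge y/(2n)=2mn$, so we can choose $mn$ odd primes up to $y$. Their product $M$ satisfies $N\le M\le N^{mn}$. Hence $2\log(MN)\le4\log M\le y$, and Lemma 2 gives
$$\pi(MN)\ \ge\ \frac{MN}{y}\ \ge\ 2mM .$$

These primes lie in the blocks $0,\dots,M-1$, which we sort into three kinds.

- Block $0$ contains at most $N\le M$ primes.
- The blocks with fewer than $m$ primes contain at most $(m-1)M$ primes in total.
- The remaining blocks have at most $2^{|Q_n|}$ different patterns, by Lemma 1. Each of these patterns has at most $N$ elements and, by Lemma 3, occurs in at most $Me^{-m/(8n)}$ of these blocks.

Adding up,
$$2mM\ \le\ mM+2^{|Q_n|}\,N\,M\,e^{-m/(8n)} .$$
Thus $2^{|Q_n|+n}\ge m\,e^{m/(8n)}\ge2^{m/(8n)}$, and so
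$$|Q_n|\ \ge\ \frac{m}{8n}-n\ \ge\ \frac{2^{n/2}}{24n^2}-n-1.\qquad∎$$

## Conclusion

Two elementary properties of the primes already force exponentially many states: primes are numerous, and a large prime has no small prime factor.

The correct exponent remains undetermined. The lower bound here and that of [10] are both of the form $2^{(1/2-o(1))n}$, while an automaton that stores its whole input reaches $O(2^n)$ states. Can the exponent $1/2$ be improved unconditionally?
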